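\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BG}{\mathfrak{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sip}{\Sigma^{\infty}_{+}}
\newcommand{\sh}[1]{\langle #1\rangle}
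\DeclareMathOperator{\UConf}{UConf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Stable homotopy types of configuration spaces via roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $p$-local stable homotopy type of the unordered configuration spaces of an oriented $d$-manifold at every prime $p>2d+1$, for any number of points. It depends only on the compactly supported cochains and their cup product up to homotopy. When the cohomology has no $p$-torsion, we give an explicit model built from iterated loop spaces of spheres. We then decompose this model for surfaces. The classifying spaces of the braid groups of all open orientable surfaces ($p\geq5$), and of closed ones of genus $1\leq g\leq p-3$ ($p\geq7$), split stably into spheres and Brown--Gitler spectra.
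\end{abstract}

\tableofcontents

\section{Introduction}

The finite subsets of a manifold form spaces that are easy to define and hard to compute with. For a manifold $M$, the space of subsets with $k$ elements is the unordered configuration space
\begin{equation}
\UConf_k(M)\coloneqq\{(x_1,\dots,x_k)\in M^k\mid x_i\neq x_j\text{ if }i\neq j\}/\Sigma_k .
\end{equation}

Its rational homology is well understood. For oriented $M$, it is determined by the Betti numbers of $M$ in odd dimensions~\cite{BCT}, and by the compactly supported cohomology ring in even dimensions~\cite{FT,Knu17}. Its stable homotopy type, which governs Steenrod operations, $K$-theory and bordism, is much less accessible. Knudsen~\cite{Knu18} expressed it in terms of spectral Lie algebras and the homotopy type of the one-point compactification $M^+$. For parallelizable $M$, Idrissi--Roca i Lucio~\cite{IRa} turned this formula into explicit chain complexes over any field. The input of these complexes is the whole $\mathbb{E}_\infty$-structure on the cochains of $M^+$, which they single out as the missing ingredient for further computations.

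In this article, we show that only the binary product matters as soon as $p>2d+1$, and that this is true before passing to homology.

\begin{theoremintro}[See Theorem~\ref{thm:main}]\label{thmA}
Let $M$ and $M'$ be connected oriented manifolds of finite type and even dimension $d$, and let $p\geq 2d+3$ be a prime. If they are open, $p\geq 2d+1$ suffices. Suppose that there is a quasi-isomorphism $C_c^*(M;\Z_p)\simeq C_c^*(M';\Z_p)$ preserving cup products up to chain homotopy. Then
\[
\Sip\UConf_k(M)\simeq_{(p)}\Sip\UConf_k(M')\qquad\text{for all }k .
\]
\end{theoremintro}

In the absence of $p$-torsion, the hypothesis just asks for an isomorphism of cohomology rings. For instance, the Kodaira--Thurston manifold and $(S^1\times S^2\,\#\,S^1\times S^2)\times S^1$ are distinguished by Massey products, yet all their unordered configuration spaces are stably equivalent at every $p\geq11$. The point of the theorem is that the bound on $p$ does not involve $k$. When $p$ is large compared with $kd$, both sides are wedges of spheres and Moore spectra. For fixed $p$ and growing $k$ they are far from being so, already when $M$ is the plane.

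The common homotopy type can be written down. Choose a basis of the positive-degree part of $H_c^*(M;\Z)$ modulo torsion, with degrees $d_i$ and structure constants $c_i^{jl}$.

\begin{theoremintro}[See Theorem~\ref{thm:model} and Lemma~\ref{lem:layer}]\label{thmB}
Let $M$ and $p$ be as in Theorem~\ref{thmA}, and suppose that $H^*_c(M;\Z)$ has no $p$-torsion. Fix $k$, let $a>0$ be sufficiently divisible, and put $n=d+a-1$. Let $\cF$ be the homotopy fiber of
\[
q\colon\prod_i\Omega^{d_i-1}S^n\longrightarrow\prod_i\Omega^{d_i-1}S^{2n+1},\qquad
q_i(f)=\sum_{j,l}(-1)^{d_j}c_i^{jl}\,\Sigma(f_j\wedge f_l).
\]
If $M$ is open, then $\Sigma^{ak}\Sip\UConf_k(M)$ is, at $p$, the summand of $\Sip\cF$ that carries the homology in degrees $[ak,a(k+1))$. If $M$ is closed, the same holds for the total space of an explicit fibration over $S^{n+1}$ with fiber $\cF$.
\end{theoremintro}

Rationally, $\cF$ is the two-stage model for spaces of maps into even spheres that underlies~\cite{FT}. Both theorems come from a statement about such mapping spaces (Theorem~\ref{thm:maps}). Following Sullivan~\cite{Sul}, the $(p-1)$-st roots of unity act on the $p$-complete sphere. On the homotopy groups of an even sphere, they act through only two characters, in all degrees. Equivariant maps into the sphere therefore see only two eigenspaces of the homology of their source, and we show that in low dimensions this part of the source is classified by a single product. Eigenvalues of such symmetries have been used by Cirici--Horel~\cite{CH22,CH26} and Boavida de Brito--Horel~\cite{BH} to obtain algebraic models in a range of degrees, or at large primes. Here the range constrains only the source $M^+$, which is why $k$ is unrestricted.

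\medskip

Our second goal is to decompose the model when $M$ is a surface. Let $\BG_j$ be the $(pj)$-th Snaith summand of $\Sip\Omega^2S^3$. Thus $\BG_0$ is the sphere, and for $j\geq1$ the spectrum $\BG_j$ is a suspended Brown--Gitler spectrum~\cite{Coh,HK}. It is classical that the classifying spaces of Artin's braid groups split into suspensions of these.

\begin{theoremintro}[See Theorems~\ref{thm:open} and~\ref{thm:closed}]\label{thmC}
Let $M$ be a connected orientable surface of finite type and genus $g$.
\begin{enumerate}[nosep]
\item If $M$ is open and $p\geq5$, then each $\Sip\UConf_k(M)$ is, at $p$, a wedge of suspensions of the spectra $\BG_j$.
\item Suppose that $M$ is open, $p\geq5$ and $g\leq p-2$, or that $M$ is closed, $p\geq7$ and $1\leq g\leq p-3$. Writing $\beta_i(k)=\dim H_i(\UConf_k(M);\Q)$, we have
\begin{equation}\label{eq:splitting}
\Sip\UConf_k(M)\simeq_{(p)}\bigvee_{0\leq j\leq k/2p}\ \bigvee_{i\geq0}\ (\Sigma^i\BG_j)^{\vee\beta_i(k-2pj)} .
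\end{equation}
\end{enumerate}
\end{theoremintro}

The numbers $\beta_i(k)$ were computed by Drummond-Cole--Knudsen~\cite{DCK}. Brantner--Hahn--Knudsen~\cite{BHK} calculated the Morava $E$-theory of $\UConf_p$ of a once-punctured surface, and proposed higher weights and other surfaces as further problems. Theorem~\ref{thmC} reduces the cases it covers to the plane, for every homology theory; Corollary~\ref{cor:morava} gives the answer for Morava $K$-theory. Bianchi--Stavrou~\cite{BS} computed the mod $p$ homology for once-punctured surfaces. Their results include the homological shadow of~\eqref{eq:splitting} for these surfaces, and Section~\ref{sec:surfaces} is guided by their analysis of modules over a divided power algebra.

Our method has limits. Some lower bound on $p$ is needed in Theorem~\ref{thmA}, since $\UConf_1(M)=M$ has Steenrod operations, but we do not know whether ours is optimal. We do not decompose the model for closed surfaces of genus $g>p-3$; note that filling in the puncture of a torus is known to kill $3$-torsion~\cite{IRb}. Nor do we address the conjectures of~\cite{IRa} on ordered configuration spaces.

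\subsection{Conventions and notation}

The prime $p$ is odd. Manifolds are smooth, connected, oriented, of dimension $d\geq2$, and of finite type, which here means that they are interiors of compact manifolds. We write $H_*$ for reduced homology with coefficients in $\F_p$. A space is \emph{local} if it is local for this homology theory in the sense of Bousfield~\cite{Bou}. Suspension coordinates are written first.

All spectra are implicitly $p$-completed, and $\one$ is the sphere spectrum. Finite spectra that are equivalent after completion are equivalent after localization, because an equivalence can be approximated modulo $p$ by an integral map. We use the Krull--Schmidt theorem: a bounded below $p$-complete spectrum of finite type is uniquely a wedge of indecomposables~\cite[Chapter~10]{Mar}.

\section{Unordered configuration spaces and the cup product}

In this section, we prove Theorem~\ref{thmA}. We first reduce it to a question about maps into spheres, which we then study equivariantly.

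\subsection{From configuration spaces to mapping spaces}

Let $\rho_j$ be the permutation vector bundle of rank $j$ over $\UConf_j(M)$. Its structure group is finite and its base has the homotopy type of a finite complex, so it has finite order. Call an integer $a$ \emph{$k$-admissible} if it is even, $a>(k+1)d$, and $a\rho_j$ is trivial for all $j\leq k$.

\begin{lemma}\label{lem:layer}
Let $d<2p-2$ and let $a$ be $k$-admissible. There is a splitting
\[
\Sip\Map_*(M^+,S^{d+a})\simeq A_<\vee\Sigma^{ak}\Sip\UConf_k(M)\vee A_>
\]
whose three terms have homology in degrees $<ak$, in $[ak,a(k+1))$, and $\geq a(k+1)$. The middle term of any splitting with these ranges is equivalent to this one. The rational homology of the left-hand side is $\bigoplus_j\Sigma^{aj}H_*(\UConf_j(M)_+;\Q)$.
\end{lemma}

\begin{proof}
By McDuff and B\"odigheimer~\cite{McD,Bod}, the space of compactly supported sections of the sphere bundle $S^{TM}\wedge S^a$ splits stably as the wedge of the Thom spaces of the bundles $a\rho_j$. After fiberwise completion, this pointed sphere bundle is trivial: it is oriented, and the stable stems have no $p$-torsion below degree $2p-3$. The $j$-th Thom space has no homology below degree $aj$, and it is $\Sigma^{aj}\UConf_j(M)_+$ for $j\leq k$. This gives the splitting and the rational homology. Given two splittings, the inclusion of one middle term followed by the projection onto the other is a homology isomorphism.
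\end{proof}

If $M$ is open, then $M^+$ is a connected complex of dimension $d$. If $M$ is closed, then $\Map_*(M^+,-)$ is the space of unpointed maps out of $M$.

\subsection{Spaces with an action of the roots of unity}

Let $\mu\subset\Z_p^\times$ be the group of $(p-1)$-st roots of unity, and let $\chi$ be its tautological character. A \emph{$\mu$-space} is a pointed space with a pointed action of $\mu$, considered up to underlying equivalence. We write $\Map^\mu(Z,Y)=\Map_*(Z,Y)^{h\mu}$. Every $\Z_p[\mu]$-module $A$ is the sum of its $\chi^i$-eigenspaces $A_{(i)}$, for $i\in\Z/(p-1)$.

For $j\geq1$, let $S^j(i)=B\Z_p\wedge S^{j-1}$, where $\mu$ acts on $\Z_p$ through $\chi^i$. The nonequivariant map $S^j\to S^j(i)$ is a homology isomorphism, so $\Map_*(S^j(i),Y)\simeq\Omega^jY$ for local $Y$. If $j\geq2$ or $Y$ is simply connected, the homotopy groups of this loop space are $\Z_p$-modules. Since $|\mu|$ is prime to $p$, we then get
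\begin{equation}\label{eq:spheres}
\pi_r\Map^\mu(S^j(i),Y)=\pi_{r+j}(Y)_{(i)} .
\end{equation}

Fix an odd integer $n>d+1$. Let $\bS$ be the $p$-completion of $\Sigma S^n(1)$. It is a $p$-complete $(n+1)$-sphere with an action of $\mu$. We put
\[
N(Z)\coloneqq\Map^\mu(Z,\bS),\qquad\text{so that}\qquad N(\mu_+\wedge X)=\Map_*(X,\bS).
\]

\begin{definition}
A map of $\mu$-spaces is a \emph{$\{1,2\}$-equivalence} if it induces isomorphisms on $H_*(-)_{(1)}$ and $H_*(-)_{(2)}$.
\end{definition}

\begin{lemma}\label{lem:invert}
The functor $N$ sends $\{1,2\}$-equivalences to equivalences.
\end{lemma}

\begin{proof}
A $p$-complete odd sphere is an H-space, so a self-map of degree $\zeta$ acts on its homotopy groups as multiplication by $\zeta$. By Serre~\cite{Ser}, suspension and composition with the Whitehead square $[\iota,\iota]$ give, after completion, an equivalence
\begin{equation}\label{eq:serre}
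S^n\times\Omega S^{2n+1}\simeq\Omega\bS .
\end{equation}
An element $\zeta\in\mu$ acts on $\bS$ as the suspension of a map of degree $\zeta$, and $\zeta\circ[\iota,\iota]=[\iota,\iota]\circ\zeta^2$. Hence $\mu$ acts on the two corresponding summands of $\pi_*\bS$ through $\chi$ and $\chi^2$.

The Postnikov tower of $\bS$ is a tower of equivariant principal fibrations. The homotopy groups of $\Map^\mu(Z,K(\pi_r\bS,s))$ are the groups $\tilde H^*(Z;\pi_r\bS)^\mu$, on which $\{1,2\}$-equivalences induce isomorphisms. We conclude by induction along the tower and passage to the limit.
\end{proof}

We will produce $\{1,2\}$-equivalences with the following equivariant form of homology sections.

\begin{lemma}\label{lem:section}
Let $Y\to K$ be a map of connected $\mu$-spaces, with $K$ local. Suppose that $H_j(Y)=0$ for $j>e$, where $e\geq2$. Then the map factors through a connected local $\mu$-space $Y'$ such that $H_j(Y')\to H_j(K)$ is bijective for $j\leq e$ and $H_j(Y')=0$ for $j>e$.
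\end{lemma}

\begin{proof}
Attach free orbits of cells of dimension $\leq e$ to $Y$ to get an $e$-connected map $Y_1\to K$. The homology of $Y_1$ vanishes above degree $e$, and it maps to that of $K$ bijectively below degree $e$ and surjectively in degree $e$. Let $I$ be the kernel in degree $e$. Nonequivariantly, $K$ is obtained from $Y_1$ by attaching cells of dimension $>e$. Thus $I$ is the Hurewicz image of $\ker(\pi_eY_1\to\pi_eK)$.

The same holds for the localization $Y_2$ of $Y_1$, and $\ker(\pi_eY_2\to\pi_eK)$ is a $\Z_p[\mu]$-module. Choose a basis of $I$ made of eigenvectors, and lift it to eigenvectors of this kernel. By~\eqref{eq:spheres}, the lifts are represented by equivariant maps $S^e(i)\to Y_2$ that are equivariantly null in $K$. Cone them off and localize.
\end{proof}

\subsection{The quadratic type}

Call a $\mu$-space $Z$ \emph{small} if it is connected and $H_*(Z)$ is finite-dimensional and concentrated in degrees $\leq d$. Let $V_i=V_i(Z)$ be the $\chi^i$-summand of its $p$-completed reduced chains. It is equivalent to a complex of finite free $\Z_p$-modules in degrees $1,\dots,d$.

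For a connective complex $V$ of finite free $\Z_p$-modules, let $K_i(V)$ be the associated simplicial module, with $\mu$ acting through $\chi^i$. Homotopy classes of equivariant maps $Z\to K_i(V)$ correspond to morphisms $V_i\to V$ in the derived category of $\Z_p$. In particular, there are tautological maps $Z\to K_i(V_i)$. Squaring is an equivariant map $K_1(V_1)\to K_2(\Sym^2V_1)$. Its composite with the tautological map corresponds to a morphism
\[
\Delta\colon V_2\longrightarrow\Sym^2V_1,
\]
which is a component of the reduced diagonal of $Z$.

\begin{definition}
The \emph{quadratic type} of $Z$ is the triple $(V_1,V_2,\Delta)$, considered in the derived category of $\Z_p$.
\end{definition}

\begin{example}\label{ex:free}
For $Z=\mu_+\wedge X$, both $V_1$ and $V_2$ are the reduced chains of $X$, and $\Delta$ is induced by the reduced diagonal of $X$.
\end{example}

Let $K$ be the homotopy pullback of
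\[
K_1(V_1)\xrightarrow{\ \text{square}\ }K_2(\Sym^2V_1)\xleftarrow{\ \Delta\ }K_2(V_2).
\]
It is a local $\mu$-space that depends only on the quadratic type. By the definition of $\Delta$, the tautological maps lift to an equivariant map $Z\to K$.

\begin{proposition}\label{prop:K}
Let $p\geq2d+1$. The space $K$ is connected. For $j\leq d$, only the characters $\chi^w$ with $1\leq w\leq2d$ occur in $H_j(K)$, and $H_j(Z)_{(i)}\to H_j(K)_{(i)}$ is bijective for $i=1,2$.
\end{proposition}

\begin{proof}
Let $U$ be the fiber of $\Delta$. Since $\Sym^2V_1$ starts in degree $2$, the complex $U$ starts in degree $1$. There is a principal fibration $K_2(U)\to K\to K_1(V_1)$ with connected base and fiber. We use its Serre spectral sequence in mod $p$ cohomology, whose coefficients are untwisted.

For a complex $V$ in positive degrees, write $\mathsf{H}^*V$ for the cohomology of $\Hom(V,\F_p)$. By Cartan's computation~\cite{Car}, the cohomology of $K_i(V)$ agrees in degrees $\leq2p-2$ with the free graded-commutative algebra on $\mathsf{H}^*V$. So in total degrees $\leq d+1$, the $E_2$-page is free on $\mathsf{H}^*V_1$, to which we give weight $1$, and $\mathsf{H}^*U$, to which we give weight $2$. A monomial of weight $w$ is dual to the character $\chi^w$. In total degrees $1\leq j\leq d$ we have $1\leq w\leq2d\leq p-1$. This proves the assertion on characters, and shows that $\chi$ and $\chi^2$ occur there only in weights $1$ and $2$.

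Weight $1$ consists of $\mathsf{H}^*V_1$. Weight $2$ consists of $\mathsf{H}^*\Sym^2V_1=\Sym^2\mathsf{H}^*V_1$ on the base and $\mathsf{H}^*U$ on the fiber. By naturality, the latter transgresses to the former by the connecting map of $U\to V_2\to\Sym^2V_1$. Therefore $\dim H_j(K)_{(i)}\leq\dim\mathsf{H}^jV_i=\dim H_j(Z)_{(i)}$ for $i=1,2$ and $j\leq d$. On the other hand, $H_j(Z)_{(i)}\to H_j(K)_{(i)}$ is injective, because the tautological map to $K_i(V_i)$ factors through $K$.
\end{proof}

\begin{corollary}\label{cor:pointed}
Let $p\geq2d+1$, and let $Z_1$ and $Z_2$ be small $\mu$-spaces with isomorphic quadratic types. There are $\{1,2\}$-equivalences $\psi_r\colon Z_r\to Z'$ over $K$, for $r=1,2$, where $Z'$ is small and local, and only the characters $\chi,\dots,\chi^{2d}$ occur in $H_*(Z')$. In particular, $N(Z_1)\simeq N(Z_2)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:section} to $Z_1\vee Z_2\to K$ with $e=d$, then use Proposition~\ref{prop:K} and Lemma~\ref{lem:invert}.
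\end{proof}

\subsection{Unpointed mapping spaces}

For closed manifolds we must also control the evaluation fibration $\Map(X,\bS)\to\bS$. Its monodromy comes from that of the projection $\bS\times\bS\to\bS$, pointed by the diagonal. Restricting the latter along $S^n(1)\to\Omega\bS$ gives an equivariant map
\[
\kappa\colon S^n(1)_+\wedge\bS\longrightarrow\bS .
\]
Put $DZ=S^n(1)_+\wedge Z$. The assignment $F\mapsto\kappa\circ(1\wedge F)$ is a natural map $\alpha\colon N(Z)\to N(DZ)$.

\begin{definition}
A \emph{shear} on a small $\mu$-space $Z$ is an equivariant map $\theta\colon S^n_+\wedge Z\to DZ$ that commutes with the projections to $Z$ up to equivariant homotopy. Here $\mu$ acts trivially on $S^n$. We define $\tau\colon V_2\to V_1$ by letting $\Sigma^n\tau$ be the relevant component of
\[
\theta_*\colon V_2(S^n_+\wedge Z)=V_2\oplus\Sigma^nV_2\longrightarrow V_2(DZ)=V_2\oplus\Sigma^nV_1 .
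\]
\end{definition}

The composite $\theta^*\alpha\colon N(Z)\to N(S^n_+\wedge Z)=\Map(S^n,N(Z))$ is adjoint to a \emph{clutching map} $S^n\times N(Z)\to N(Z)$. Let $\cM(Z,\theta)$ be the homotopy pushout of the clutching map and of the projection $S^n\times N(Z)\to N(Z)$.

\begin{example}\label{ex:shear}
On $Z=\mu_+\wedge X$, the formula $\theta(s,\zeta,x)=(\zeta s,\zeta,x)$ defines a shear with $\tau=\mathrm{id}$. Its clutching map is $(s,f)\mapsto\kappa(s,f(-))$. Thus $\cM(Z,\theta)$ is the pullback of the evaluation fibration along $S^{n+1}\to\bS$, and its completion is $\Map(X,\bS)$.
\end{example}

\begin{proposition}\label{prop:shear}
Let $p\geq2d+3$. The homotopy type of $\cM(Z,\theta)$ depends only on the isomorphism class of $(V_1,V_2,\Delta,\tau)$.
\end{proposition}

\begin{proof}
Suppose that $(Z_1,\theta_1)$ and $(Z_2,\theta_2)$ have the same invariants, and take $\psi_r\colon Z_r\to Z'$ as in Corollary~\ref{cor:pointed}. The map $Z'\to K$ identifies $V_i(Z')$ with $V_i$ for $i=1,2$, compatibly with both $\psi_r$. Consider the local $\mu$-space $K'=Z'\times K_2(\Sigma^nV_1)$ and the equivariant maps
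\[
u\colon DZ'\longrightarrow K',\qquad\theta'\colon S^n_+\wedge Z'\longrightarrow K' .
\]
Their first components are the projections. Their second components are given by $(0,\mathrm{id})$ on $V_2\oplus\Sigma^nV_1$ and by $(0,\Sigma^n\tau)$ on $V_2\oplus\Sigma^nV_2$. As $n>d$, every morphism $V_2\to\Sigma^nV_1$ is zero. It follows that
\[
u\circ D\psi_r\circ\theta_r\simeq\theta'\circ(1\wedge\psi_r)\qquad(r=1,2).
\]
Hence $u$ and $\theta'$ define a map to $K'$ from the homotopy pushout $Y$ of
\[
DZ'\longleftarrow S^n_+\wedge(Z_1\vee Z_2)\longrightarrow S^n_+\wedge Z' .
\]
The homology of $Y$ vanishes above $e=n+d+1$. Let $Y\to Y'\to K'$ be given by Lemma~\ref{lem:section}.

We claim that $DZ'\to Y'$ is a $\{1,2\}$-equivalence. Put $H=H_*(Z')$. In degrees $\leq e$, neither products nor Steenrod powers contribute to the cohomology of $K_2(\Sigma^nV_1)$. In these degrees, we therefore have
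\[
H_*(K')=H\oplus H'\oplus(H\otimes H'),\qquad H'=\Sigma^nH_{(1)}\otimes\chi .
\]
The characters of $H\otimes H'$ are among $\chi^3,\dots,\chi^{2d+2}$. Since $2d+2\leq p-1$, none of them is $\chi$ or $\chi^2$. Similarly, $H_*(DZ')=H\oplus(\Sigma^nH\otimes\chi)$, and the part of the second summand with character $\chi$ or $\chi^2$ is $H'$. The map $u$ identifies the two copies of $H\oplus H'$, and $H_*(DZ')$ vanishes above $e$. This proves the claim.

By Lemma~\ref{lem:invert}, we can now form the composite
\[
c\colon N(Z')\xrightarrow{\ \alpha\ }N(DZ')\xleftarrow{\ \simeq\ }N(Y')\longrightarrow N(S^n_+\wedge Z') .
\]
The definition of $Y$ gives $(1\wedge\psi_r)^*\circ c\simeq\theta_r^*\circ(D\psi_r)^*\circ\alpha=\theta_r^*\circ\alpha\circ\psi_r^*$. So the equivalences $\psi_r^*$ identify both clutching maps with the adjoint of $c$.
\end{proof}

\subsection{Invariance under isomorphisms of cup products}

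We say that two complexes with products \emph{have the same cup product} if they are isomorphic, with their products, in the derived category of $\Z_p$.

\begin{theorem}\label{thm:maps}
Let $X$ and $X'$ be connected pointed finite complexes of dimension $\leq d$ whose reduced cochains have the same cup product, and let $m>d+2$ be even. After $p$-completion, we have $\Map_*(X,S^m)\simeq\Map_*(X',S^m)$ if $p\geq2d+1$, and $\Map(X,S^m)\simeq\Map(X',S^m)$ if $p\geq2d+3$.
\end{theorem}

\begin{proof}
Take $n=m-1$ and dualize the isomorphism of cochains. The first statement follows from Example~\ref{ex:free} and Corollary~\ref{cor:pointed}, the second from Example~\ref{ex:shear} and Proposition~\ref{prop:shear}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ and $M'$ be $d$-manifolds. Then $\Sip\UConf_k(M)\simeq_{(p)}\Sip\UConf_k(M')$ for all $k$ in each of the following cases.
\begin{enumerate}[nosep]
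\item The dimension $d$ is even, $C_c^*(M;\Z_p)$ and $C_c^*(M';\Z_p)$ have the same cup product, and either $p\geq2d+3$, or $p\geq2d+1$ and $M$ is open.
\item The dimension $d$ is odd, $H_c^*(M;\Z_p)\cong H_c^*(M';\Z_p)$ as graded groups, and $p>d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Looking at $H^0_c$, we see that $M$ and $M'$ are both open or both closed. Choose $a$ that is $k$-admissible for both. In the closed case, the cochains split as $\Z_p\oplus\tilde C^*(M)$, with no nonzero morphisms between the two summands, so the hypothesis passes to reduced cochains. The first case now follows from Lemma~\ref{lem:layer} and Theorem~\ref{thm:maps}.

The second case is much easier, and we include it for completeness. Only $\chi$ occurs in the homotopy of the completion of $S^{d+a}(1)$. For $p>d$, the tautological map $Z\to K_1(V_1)$ is bijective on $H_j(-)_{(1)}$ for $j\leq d$, by the count of weights in Proposition~\ref{prop:K}. The proofs of Lemma~\ref{lem:invert} and Corollary~\ref{cor:pointed} then show that the pointed mapping space depends only on $V_1$. The evaluation fibration is trivial, because the target is a connected H-space.
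\end{proof}

\section{An explicit model}

Since $N(Z)$ depends only on the quadratic type, we may compute it on any $\mu$-space with the right invariants. In this section, we choose one with only two layers of cells.

Let $X$ be a connected pointed finite complex of dimension $\leq d$ whose homology has no $p$-torsion. Let $(v_i)$ be a basis of $\tilde H_*(X;\Z)$ modulo torsion, with degrees $d_i$. Choose integers $c_i^{jl}$, vanishing unless $d_i=d_j+d_l$, such that
\begin{equation}\label{eq:constants}
v_i\longmapsto\sum_{j,l}c_i^{jl}\bigl(v_j\otimes v_l+(-1)^{d_jd_l}v_l\otimes v_j\bigr)
\end{equation}
is the reduced diagonal multiplied by a unit of $\Z_p$. The structure constants of the cup product are one such choice, with unit $2$.

\begin{definition}
Let $P=\prod_i\Omega^{d_i-1}S^n$ and $Q=\prod_i\Omega^{d_i-1}S^{2n+1}$. Define $q\colon P\to Q$ and $\lambda\colon S^n\times P\to\Omega Q$ by
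\[
q_i(f)=\sum_{j,l}(-1)^{d_j}c_i^{jl}\,\Sigma(f_j\wedge f_l),\qquad\lambda_i(s,f)=\Sigma(s\wedge f_i).
\]
Sums are loop sums in a fixed order; they are empty when $d_i=1$. Let $\cF$ be the homotopy fiber of $q$, whose points are pairs $(f,\gamma)$ with $\gamma$ a path from $q(f)$ to the base point. Let $\cF^{\mathrm{cl}}$ be the total space of the fibration over $S^{n+1}$ with fiber $\cF$ and clutching map $(s,f,\gamma)\mapsto(f,\gamma\cdot\lambda(s,f))$.
\end{definition}

\begin{theorem}\label{thm:model}
We have $\Sip\Map_*(X,S^{n+1})\simeq\Sip\cF$ if $p\geq2d+1$, and $\Sip\Map(X,S^{n+1})\simeq\Sip\cF^{\mathrm{cl}}$ if $p\geq2d+3$.
\end{theorem}

\begin{proof}
All spaces in this proof are taken up to $p$-completion. Let $W=\bigvee_iS^{d_i}$ and $W(1)=\bigvee_iS^{d_i}(1)$. By~\eqref{eq:spheres} and~\eqref{eq:serre}, the map $N(S^1(1))\to\Omega\bS$ is the inclusion of the bottom cell $S^n$. Hence $N(W(1))\simeq P$, and the restriction $P\to\Map_*(W,\bS)$ is $f\mapsto\Sigma f$.

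\emph{The source.} Build $Z$ from $W(1)$ by attaching, for each $i$, a free orbit of $d_i$-cells along the sum of Whitehead products $\sum c_i^{jl}[\iota_j,\iota_l]$. Here $[\iota_j,\iota_l]$ is the attaching map of the top cell of $S^{d_j}\times S^{d_l}$. Let $V$ and $V'$ be two copies of $\tilde H_*(X;\Z_p)$, spanned by the spheres and by the new cells. Then $V_1(Z)=V\oplus V'$ and $V_2(Z)=V'$, and $\Delta\colon V'\to\Sym^2V$ is given by~\eqref{eq:constants}.

Identify the source of $[\iota_j,\iota_l]$ with $\Sigma(S^{d_j-1}\wedge S^{d_l-1})$. Up to a global sign, this changes its orientation by $(-1)^{d_j}$. Naturality of Whitehead products gives $[\Sigma f_j,\Sigma f_l]=w\circ\Sigma(f_j\wedge f_l)$, where $w=[\iota,\iota]\colon S^{2n+1}\to\bS$. So $N(Z)$ is the homotopy fiber of $w_*q\colon P\to\prod_i\Omega^{d_i-1}\bS$. Consider the map
\begin{equation}\label{eq:timesP}
\cF\times P\longrightarrow N(Z),\qquad(f,\gamma,f')\longmapsto(f,\ w_*\gamma\cdot\Sigma f').
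\end{equation}
It is a map over $P$, and an equivalence on fibers by~\eqref{eq:serre}. Hence it is an equivalence.

\emph{The shear.} The splitting of $\Sigma(S^n_+)$ gives a section $\sigma\colon S^n\wedge\Sigma A\to S^n_+\wedge\Sigma A$ that is natural in $A$ and has null projection to $\Sigma A$. To define $\theta$, first pinch the new cells, $Z\to Z\vee(\mu_+\wedge W)$. On $S^n_+\wedge Z$, use the projection to $Z\subset DZ$. On the other summand, use the equivariant extension of
\[
S^n_+\wedge W\longrightarrow S^n\wedge W\xrightarrow{\ \sigma\ }S^n_+\wedge W\longrightarrow DZ .
\]
This is a shear, and $\tau$ is the identification $V'\cong V\subset V_1$.

The monodromy $\kappa$ acts on $\Omega\bS$ by conjugation. So $\kappa\sigma\colon S^n\wedge\Sigma S^n\to\bS$ is adjoint to a commutator, and we may choose the sign of $\sigma$ so that $\kappa\sigma=w$; this changes $\tau$ at most by a sign. By naturality of $\sigma$, the clutching map of $\theta$ appends the loop $w_*\lambda(s,f)$ to the path. This loop commutes with $\Sigma f'$ up to homotopy, because $[[\iota,\iota],\iota]$ is killed by $3$ and $p\geq5$. Thus~\eqref{eq:timesP} induces $\cF^{\mathrm{cl}}\times P\simeq\cM(Z,\theta)$.

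\emph{Comparison.} Equip $(\mu_+\wedge X)\vee W(1)$ with the shear of Example~\ref{ex:shear} on the first summand, and with the projection on the second. It has the same invariants $(V_1,V_2,\Delta,\tau)$ as $Z$, up to multiplying $\Delta$ and $\tau$ by units. These units are absorbed by rescaling $V_1$ and $V_2$, since $\Delta$ is quadratic and $\tau$ is linear in $V_1$. Corollary~\ref{cor:pointed} and Proposition~\ref{prop:shear} give
\[
\Map_*(X,\bS)\times P\simeq\cF\times P,\qquad\Map(X,\bS)\times P\simeq\cF^{\mathrm{cl}}\times P .
\]

It remains to cancel $P$ stably. For a bounded below spectrum $A$ of finite type, $A\wedge P_+\simeq A\vee(A\wedge P)$. As $P$ is connected, the indecomposable summands of $A\wedge P$ with bottom cell in degree $b$ are determined by the summands of $A$ with bottom cell below $b$. By Krull--Schmidt and induction on $b$, the spectrum $A\wedge P_+$ determines $A$.
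\end{proof}

Together with Lemma~\ref{lem:layer}, this proves Theorem~\ref{thmB}.

\section{The unordered configuration spaces of surfaces}\label{sec:surfaces}

In this section, $d=2$ and $p\geq5$. We first express the model in terms of modules over a double loop space. We then decompose these modules using the representation theory of $SL_2$.

Let $J=\Omega S^{2n+1}$, and let $F_g$ be the homotopy fiber of
\[
(S^n\times S^n)^g\longrightarrow(S^{2n})^g\longrightarrow J^g\xrightarrow{\ \text{multiply}\ }J .
\]
For the closed surface of genus $g$, we may take in~\eqref{eq:constants} one nonzero constant for each handle. The model becomes
\begin{equation}\label{eq:surface}
\cF=F_g\times J^{2g}\times\Omega S^n .
\end{equation}
If $M$ is an open surface of genus $g$, then $M^+$ is homotopy equivalent to a wedge of the closed surface with circles. Each circle contributes one more factor $S^n\times J$. All factors other than $F_g$ are stably wedges of spheres.

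\subsection{Pure modules}

For any $n\geq1$, the ring $R=\Sip\Omega J$ is the free $\mathbb{E}_2$-algebra on a class $x$ of degree $2n-1$. We grade it by giving $x$ weight $1$. We use the following classical facts about its weight pieces $R_w$~\cite{CLM,CMM,Coh,HK}.
\begin{enumerate}[nosep]
\item $R_w\simeq0$ unless $w\equiv0,1\pmod p$, and $x\colon\Sigma^{2n-1}R_{pj}\to R_{pj+1}$ is an equivalence.
\item $R_{pj}\simeq\Sigma^{(2n-2)pj}\BG_j$.
\item $\BG_j$ has cyclic cohomology over the Steenrod algebra, so it is indecomposable. It is rationally trivial for $j\geq1$.
\end{enumerate}
Put $\cW=\bigvee_jR_{pj}$. Let $\cB$ be the class of finite wedges of suspensions of the $\BG_j$. By Krull--Schmidt, it is closed under retracts.

We consider left $R$-modules with weights in $\frac12\Z$. They form a monoidal category with unit $R$, because $R$ is an $\mathbb{E}_2$-algebra. Write $Y\sh{w}$ for $Y$ with weights raised by $w$ and degrees raised by $2nw$. Multiplication by $x$ is a natural map $x\colon Y\sh1\to\Sigma Y$.

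\begin{definition}
A module $Y$ with weights bounded below is \emph{pure} if $\one\otimes_RY$ is a finite wedge of spheres, those of weight $w$ having dimension $2nw$. We then put $Y^\vee=H^*(\one\otimes_RY;\Z_p)$.
\end{definition}

By induction on the weight, a pure module is built from cells $R\sh w$, one for each of these spheres. The graded lattice $Y^\vee$ is a module over the divided power algebra $\Gamma=H^*(J;\Z_p)$, whose basis elements $\omega^{[i]}$ have weight $i$. The functor $Y\mapsto Y^\vee$ preserves tensor products, with $\omega$ primitive.

Let $\map(Y,Y')$ be the spectrum of weight-preserving module maps. The \emph{gap} from $Y$ to $Y'$ is the highest weight of $Y^\vee$ minus the lowest weight of $Y'^\vee$.

\begin{lemma}\label{lem:maps}
Let $Y$ and $Y'$ be pure.
\begin{enumerate}[nosep]
\item If the gap is less than $p$, then $\pi_0\map(Y,Y')=\Hom_\Gamma(Y'^\vee,Y^\vee)$ and $\pi_{-2}\map(Y,Y')=0$.
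\item If $\Ext^s_{\Gamma/p}(Y'^\vee/p,Y^\vee/p)=0$ for all $s>0$, then $\pi_0\map(Y,Y')$ is a finite free $\Z_p$-module whose reduction is $\Hom_{\Gamma/p}(Y'^\vee/p,Y^\vee/p)$.
\end{enumerate}
Here $\Hom$ and $\Ext$ are taken in graded modules.
\end{lemma}

\begin{proof}
The spectrum $\map(Y,Y')$ is finite. Its homology is computed by maps of modules over the chains on $R$. This is a connected weight-graded algebra of finite type. Its Koszul dual has cohomology $\Gamma$, and is formal because each weight lies in a single degree; the same applies to the Koszul duals of pure modules. Koszul duality therefore gives
\[
H_{-s}(\map(Y,Y');\Z_p)=\Ext^s_\Gamma(Y'^\vee,Y^\vee),
\]
and likewise modulo $p$. In the second case, $\map(Y,Y')$ is thus a wedge of $0$-spheres. In the first case, it is built from the spectra $\Sigma^{-2nw}R_w$ with $w<p$, so it has cells only in dimensions $0$ and $-1$. Since $\pi_1\one=0$, its $\pi_0$ is its $H_0$.
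\end{proof}

A \emph{string} of length $r+1\leq p$ is a shift of the $\Gamma$-module $\Z_p[\omega]/\omega^{r+1}$, or of its reduction or rationalization. Its \emph{center} is the mean of its weights.

\begin{lemma}\label{lem:string}
Let $Y$ be pure, with $Y^\vee/p$ a string in weights $0,\dots,r$ and $r\leq p-2$. Then $Y\simeq\cW\vee\Sigma^{2n(r+1)-1}\cW$ as a spectrum.
\end{lemma}

\begin{proof}
The module has one cell $R\sh i$ for each $0\leq i\leq r$, attached to the previous one by a unit multiple of $x$. In weight $pj+c$, with $0\leq c<p$, only the cells $i=c$ and $i=c-1$ can contribute. They contribute suspensions of $R_{pj}$ and $R_{pj+1}$, which cancel when both are present. What remains is $R_{pj}$ for $c=0$ and $\Sigma^{2nr}R_{pj+1}$ for $c=r+1$.
\end{proof}

For $r=1$, this is the stable form of Gray's decomposition of the fiber of $S^{2n}\to J$~\cite{Gra}.

\subsection{Tilting modules and open surfaces}

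The algebra $\Gamma/p$ is the distribution algebra of a root subgroup of $SL_2$ over $\F_p$. Given a center $c\in\frac12\Z$, we view a representation of $SL_2$ as a graded $\Gamma/p$-module by putting torus weight $t$ in weight $c+t/2$. Let $T(r)$ be the indecomposable tilting module of highest weight $r$; unless we say otherwise, its weights are $0,\dots,r$. We need the following facts~\cite{Don}, \cite[II.4.7 and II.E]{Jan}.
\begin{enumerate}[nosep,label=(T\arabic*)]
\item Tensor products of tilting modules are tilting, and $T(r+r')$ is a summand of $T(r)\otimes T(r')$.
\item Higher $\Ext$ groups vanish between tilting modules with the same center. Indeed, these are $\Ext$ groups over a Borel subgroup, which agree with those over $SL_2$.
\item $T(r)$ is a string for $r\leq p-1$. For $1\leq b\leq p-1$, the module $T(p-1+b)$ has dimension $2$ in weights $b,\dots,p-1$ and dimension $1$ in its other weights. It contains the Weyl module of the same highest weight, so $\omega^{[p]}$ is nonzero from weight $i$ to weight $i+p$ for $0\leq i<b$.
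\item For $0\leq b\leq p-1$, the module $T(p-1+b+pm)$ is the tensor product of $T(p-1+b)$ with the Frobenius twist of $T(m)$.
\end{enumerate}

Call a pure module $Y$ \emph{tilting} if $Y^\vee/p$ is tilting for some center. By (T2) and Lemma~\ref{lem:maps}, maps and idempotents between such reductions lift. So $Y$ is determined by $Y^\vee/p$, and it decomposes as $Y^\vee/p$ does. The basic example is the cofiber $L$ of $x\colon\Sigma^{-1}R\sh1\to R$, which corresponds to $T(1)$. Let $Y_r$ be the summand of $L^{\otimes r}$ that corresponds to $T(r)$.

\begin{proposition}\label{prop:tilting}
Every weight piece of a tilting module belongs to $\cB$.
\end{proposition}

The proof is a topological form of Frobenius contraction~\cite{GK}.

\begin{proof}
We treat $Y_r$ by induction on $r$, for all $n\geq1$ at once. For $r\leq p-2$, use Lemma~\ref{lem:string}. Suppose that $r\geq p-1$.

Let $R'=\Sip\Omega^2S^{2np+1}$, with its generator in weight $p$, and let $\Gamma'$ be the corresponding divided power algebra. The looped James--Hopf map
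\[
\Omega^2\Sigma^2A\longrightarrow\Omega^2\Sigma^2(\Sigma^{p-1}A^{\wedge p})
\]
is a loop map, natural in the connected space $A$. Apply $\Sip$, pass to the layers of the Goodwillie tower~\cite{Goo}, and evaluate at $A=S^{2n-1}$. Passage to layers preserves smash products and colimits. We obtain a graded $\mathbb{E}_1$-map $R\to R'$. On bar constructions, it induces the usual map $\Gamma'\to\Gamma$, which is $\omega'^{[j]}\mapsto\omega^{[pj]}$ modulo $p$.

The algebra $\Gamma$ is free over $\Gamma'$, and $\Z_p\otimes_{\Gamma'}\Gamma$ is the string of length $p$. By Koszul duality, $R'$ is a pure right $R$-module with this cohomology. The $\mathbb{E}_2$-structure identifies right and left modules. This identification preserves $R$ and $\one$, and can only rescale $\omega$ by a unit, so it takes $R'$ to $Y_{p-1}$. Consequently, for any module $Y$, the graded spectra $Y_{p-1}\otimes Y$ and $R'\otimes_RY$ are equivalent.

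By (T1), it now suffices to consider $R'\otimes_RY_s$ for $s=r-p+1$. This $R'$-module splits according to the residue of the weight modulo $p$. Each piece is a pure $R'$-module, after shifting and dividing its weights by $p$. Its reduction is the part of $T(s)$ in one residue class of weights, with the action of the $\omega^{[pj]}$.

If $s\leq p-1$, each part has dimension at most $1$. Otherwise write $s=p-1+b+pm$ as in (T4). By (T3), each residue class of $T(p-1+b)$ is a shift of $T(0)$, of $T(0)^{\oplus2}$ or of $T(1)$. Only the $\omega^{[pj]}$ act on a Frobenius twist. So each residue class of $T(s)$ is a shift of $T(m)$, of $T(m)^{\oplus2}$ or of $T(1)\otimes T(m)$. In all cases, the pieces are tilting $R'$-modules with highest weights less than $r$, and the induction hypothesis applies.
\end{proof}

We now return to odd $n>3$. A space over $J$ gives an ungraded $R$-module, namely the suspension spectrum of its homotopy fiber. Multiplication in $J$ corresponds to the tensor product, and $S^{2n}\to J$ gives $L$. The map $S^n\times S^n\to J$ is constant on $S^n\vee S^n$, and the top cell of $S^n\times S^n$ is stably trivially attached. So in the associated module the top cell is attached by $x$ alone, and this module underlies
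\[
\Lambda_1\coloneqq L\oplus R\sh{\tfrac12}\oplus R\sh{\tfrac12}.
\]
Therefore $\Sip F_g$ underlies the pure module $\Lambda=\Lambda_1^{\otimes g}$. The lattice $\Lambda^\vee$ is the exterior algebra on classes $y_1,\dots,y_{2g}$ of weight $\frac12$, with $\omega=\sum y_{2i-1}y_{2i}$. The module $\Lambda$ is a sum of shifts of $Y_0,\dots,Y_g$, all with center $g/2$.

\begin{lemma}\label{lem:formula}
Let $M$ be a surface and let $a=n-1$ be $k$-admissible. If $\Sip\Map_*(M^+,S^{n+1})$ is a wedge of suspensions of $\cW$, then~\eqref{eq:splitting} holds.
\end{lemma}

\begin{proof}
Rationally, $\cW$ is $\one$. By Lemma~\ref{lem:layer}, the wedge thus consists of $\beta_i(l)$ copies of $\Sigma^{al+i}\cW$, for all $i$ and $l$. Now $\cW=\bigvee_j\Sigma^{2pja}\BG_j$. The terms with homology in degrees $[ak,a(k+1))$ are those with $l+2pj=k$.
\end{proof}

\begin{theorem}\label{thm:open}
Let $M$ be an open surface of genus $g$, and let $p\geq5$. Then $\Sip\UConf_k(M)$ belongs to $\cB$ for every $k$. If $g\leq p-2$, then~\eqref{eq:splitting} holds.
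\end{theorem}

\begin{proof}
By Theorem~\ref{thm:model} and~\eqref{eq:surface}, the spectrum $\Sip\Map_*(M^+,S^{n+1})$ is a wedge of suspensions of $\Lambda$. The first assertion follows from Proposition~\ref{prop:tilting}, Lemma~\ref{lem:layer} and Krull--Schmidt. The second follows from Lemmas~\ref{lem:string} and~\ref{lem:formula}.
\end{proof}

\subsection{Closed surfaces}

Let $p\geq7$ and $1\leq g\leq p-3$. The spectrum $\Sip\cF^{\mathrm{cl}}$ is the cofiber of the reduced part $\Sigma^n\Sip\cF\to\Sip\cF$ of the clutching map. We first identify this map.

The clutching map is a composite of $2g+1$ families of self-maps of~\eqref{eq:surface}, one for each component of $\lambda$. Its reduced part is the sum of theirs. For $1\leq i\leq2g$, the $i$-th family contributes $\nu_i\otimes b_i$. Here $b_i$ is multiplication by the bottom class of the $i$-th copy of $J$, and $\nu_i\colon\Sip F_g\to\Sigma^n\Sip F_g$ comes from the diagonal and the $i$-th projection $F_g\to S^n$. The last component $S^n\wedge\Omega S^n\to\Omega J$ of $\lambda$ is adjoint to a suspension of the evaluation map $\Sigma\Omega S^n\to S^n$, so it factors through the bottom cell $x$. Hence the reduced clutching map is
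\begin{equation}\label{eq:clutch}
\sum_i\nu_i\otimes b_i\otimes1+x\otimes1\otimes\delta
\end{equation}
for some self-map $\delta$ of $\Sip\Omega S^n$ of degree $1-n$.

The maps $\nu_i$ underlie graded maps $\Lambda\to\Lambda\sh{\frac12}$, dual to multiplication by $y_i$. It suffices to see this for $g=1$. Every unipotent automorphism of $\one\otimes_R\Lambda_1$ lifts to the ungraded module $\Lambda_1$, by means of the maps $R\to L\to R\sh1$. So we may assume that the splitting of $\Lambda_1$ induces the standard splitting of $\Sip(S^n\times S^n)$. Then $\one\otimes_R\nu_i$ is a matrix of integers, and the same two maps realize this matrix by a graded map. Finally, an ungraded map $\Lambda_1\to\Sigma^n\Lambda_1$ is determined by its image under $\one\otimes_R-$: its source has cells of dimension $\leq2n$, while the fiber of $\Sigma^n\Lambda_1\to\one\otimes_R\Sigma^n\Lambda_1$ starts in degree $3n-1$.

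Put $X^j=\Lambda\sh{j/2}\otimes\Sym^j(b_1,\dots,b_{2g})$, so that $\Sip(F_g\times J^{2g})=\bigvee_j\Sigma^{nj}X^j$. The first term of~\eqref{eq:clutch} is given by graded maps $\partial\colon X^j\to X^{j+1}$. The sequence
\[
R\longrightarrow X^0\xrightarrow{\ \partial\ }X^1\xrightarrow{\ \partial\ }\cdots
\]
is dual to the Koszul resolution of $\Z_p$ over the exterior algebra $\Lambda^\vee$, which is exact. By Lemma~\ref{lem:maps}(1), applied inductively, it is spliced from cofiber sequences of pure modules
\[
Z^j\longrightarrow X^j\longrightarrow Z^{j+1},\qquad Z^0=R .
\]
The cells of all three terms have weights in $[j/2,\,j/2+g]$.

\begin{lemma}\label{lem:absorb}
The cofiber of~\eqref{eq:clutch} is equivalent to the cofiber of $\partial\otimes1$.
\end{lemma}

\begin{proof}
We construct maps $h_j\colon X^j\sh1\to\Sigma X^{j-1}$ and $h'_j\colon X^{j+1}\sh1\to\Sigma X^j$ such that $x=\partial h_j+h'_j\partial$ on $X^j$. All the gaps that occur are at most $g+\frac52<p$, so all the groups $\pi_{-2}$ below vanish by Lemma~\ref{lem:maps}(1).

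For $j\geq1$, lift $x\colon Z^j\sh1\to\Sigma Z^j$ to $\Sigma X^{j-1}$, then extend it over $X^j\sh1$ to get $h_j$. The obstructions lie in $\pi_{-2}$ of $\map(Z^j\sh1,Z^{j-1})$ and $\map(Z^{j+1}\sh1,X^{j-1})$. By naturality of $x$, the map $x-\partial h_j$ vanishes on $Z^j\sh1$. This also holds for $j=0$ with $h_0=0$, because $g\geq1$ and so the unit of $\Lambda$ factors through the cofiber $L$ of $x$. Thus $x-\partial h_j$ factors through $Z^{j+1}\sh1$. It extends to a map $h'_j$ on $X^{j+1}\sh1$, the obstruction lying in $\pi_{-2}\map(Z^{j+2}\sh1,X^j)$.

The composite $h'_{j-1}\partial h_j$ lies in $\pi_{-2}\map(X^j\sh2,X^{j-1})=0$. After adjusting the signs of the $h_j$ and $h'_j$, the map~\eqref{eq:clutch} is therefore
\[
(1+h'\otimes\delta)\circ(\partial\otimes1)\circ(1+h\otimes\delta).
\]
The outer factors are equivalences, since $h$ and $h'$ lower $j$.
\end{proof}

\begin{lemma}\label{lem:syzygy}
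Each $Z^j$ is a sum of pure modules whose lattices are strings of length at most $g+1$.
\end{lemma}

\begin{proof}
We may assume that $j\geq1$. Put $A=(Z^j)^\vee$ and $c=(g+j-1)/2$. Over either $\F_p$ or $\Q_p$, the module $A$ is a sum of strings, as is any finite-dimensional graded module over a polynomial ring. Over either field, it embeds in $(X^{j-1})^\vee$, whose strings have center $c$. So $\omega^i$ is injective on $A$ from weight $c-i/2$ to weight $c+i/2$, and the strings of $A$ have centers $\geq c$. Dually, $A$ is a quotient of $(X^j)^\vee$, so their centers are $\leq c+\frac12$.

In each class of weights modulo $1$, the strings with center $c$ or $c+\frac12$ have strictly nested supports. Their multiplicities are thus determined by the graded rank of $A$, and agree over $\F_p$ and $\Q_p$. Hence each power of $\omega$ has the same rank over both fields, and elements of its kernel modulo $p$ lift to its kernel on $A$. Lifting the generators of the strings of $A/p$ in this way decomposes $A$ into strings. By Lemma~\ref{lem:maps}(1), this decomposition is realized by $Z^j$.
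\end{proof}

\begin{theorem}\label{thm:closed}
Let $p\geq7$, and let $M$ be a closed surface of genus $1\leq g\leq p-3$. Then~\eqref{eq:splitting} holds for every $k$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:model} and Lemma~\ref{lem:absorb}, the spectrum $\Sip\Map(M,S^{n+1})$ is a wedge of suspensions of $X^0=\Lambda$ and of the cofibers of the maps $\partial\colon X^j\to X^{j+1}$. Such a cofiber is an extension of $Z^{j+2}$ by $\Sigma Z^j$. It splits, because its class lies in $\pi_{-2}\map(Z^{j+2},Z^j)=0$. By Lemmas~\ref{lem:syzygy} and~\ref{lem:string}, we obtain a wedge of suspensions of $\cW$, and Lemma~\ref{lem:formula} applies.
\end{proof}

\subsection{The Morava $K$-theory of surface braid groups}

The configuration spaces in Theorem~\ref{thmC} are aspherical, so the theorem computes generalized homology theories of the corresponding braid groups. We record one instance.

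\begin{corollary}\label{cor:morava}
Let $M$ and $p$ be as in the second part of Theorem~\ref{thmC}. For every height $h\geq1$,
\[
\sum_{k\geq0}\dim_{K(h)_*}K(h)_*(\UConf_k(M))\,t^k=\Bigl(\sum_{k,i}\beta_i(k)\,t^k\Bigr)\prod_{r=1}^{h}\frac{1+t^{2p^r}}{1-t^{2p^r}} .
\]
\end{corollary}

\begin{proof}
By Yamaguchi~\cite{Yam}, $K(h)_*(\Omega^2S^3)$ is the tensor product of an exterior algebra on $x_0,\dots,x_h$ and of polynomial algebras on $z_1,z_2,\dots$ truncated at height $p^h$. Here $x_r$ and $z_r$ have Snaith weight $p^r$. The $\BG_j$ account for the monomials that do not involve $x_0$, so
\[
\sum_j\dim K(h)_*(\BG_j)\,t^{2pj}=\prod_{r=1}^h(1+t^{2p^r})\prod_{r\geq1}\frac{1-t^{2p^{r+h}}}{1-t^{2p^r}} .
\]
The infinite product telescopes, and the result follows from~\eqref{eq:splitting}.
\end{proof}

\end{document}
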